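\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\CFh}{\widehat{\mathit{CF}}}
\newcommand{\CFI}{\mathit{CFI}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cFb}{\overline{\mathcal{F}}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\frD}{\mathfrak{D}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bg}{\boldsymbol{\gamma}}
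\newcommand{\Spinc}{\mathrm{Spin}^c}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\id}{id}

\title[Naturality in involutive Heegaard Floer homology]{A short proof of naturality in involutive Heegaard Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hendricks, Hom, Stoffregen and Zemke showed that the involutive Heegaard Floer complex of a three-manifold with a framed basepoint is natural to first order. We give a shorter proof. It rests on a single count of holomorphic curves: a connected sum formula for polygon maps, in which one summand is truncated.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Heegaard Floer homology was introduced by Ozsv\'ath and Szab\'o \cite{OS04}. It assigns a complex $\CF^-(\mathcal H,\frs)$ over $\F[U]$, where $\F=\Z/2$, to a Heegaard diagram $\mathcal H$ of a based 3-manifold $(Y,w)$ and a $\Spinc$ structure $\frs$. A sequence of Heegaard moves induces a homotopy equivalence. Juh\'asz, Thurston and Zemke \cite{JTZ} showed that its homotopy class depends only on the two ends of the sequence. This property is called \emph{first-order naturality}.

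For self-conjugate $\frs$, Hendricks and Manolescu \cite{HM} used naturality to define a homotopy involution $\iota$ of $\CF^-(\mathcal H,\frs)$, and with it the complex
\[
\CFI(\mathcal H,\frs)=\big(\CF^-(\mathcal H,\frs)[Q]/Q^2,\ \partial+Q(1+\iota)\big).
\]
A map between two such complexes includes a homotopy which commutes it past $\iota$, and the naturality of $\CF^-$ does not single one out. Hendricks, Hom, Stoffregen and Zemke \cite{HHSZ} solved this problem using an explicit formula for $\iota$, the \emph{doubling model}. The formula requires a framing $\xi$ of $T_wY$ and some auxiliary choices, which we recall in Section~\ref{sec:double}. A diagram with these choices is a \emph{doubling enhanced Heegaard diagram} $\frD$.

Following \cite[Section 4]{HHSZ}, we use $\xi$ to fix a coordinate ball about $w$. Heegaard surfaces meet this ball in its equatorial disk, and the alpha and beta curves avoid it. Any two doubling enhanced diagrams of $(Y,w,\xi)$ are related by the following moves:
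\begin{enumerate}
\item[(M1)] changing the curves and the auxiliary choices on a fixed Heegaard surface;
\item[(M2)] stabilizing or destabilizing, away from the ball;
\item[(M3)] applying a diffeomorphism of $Y$ which is isotopic to the identity relative to the ball.
\end{enumerate}
Our purpose is to give a new proof of the main theorem of \cite{HHSZ}.

\begin{thm}[{\cite[Theorem 1.1]{HHSZ}}]\label{thm:main}
Each move induces a homotopy equivalence of complexes over $\F[U,Q]/Q^2$ which lifts the usual map on $\CF^-$. Up to $\F[U,Q]/Q^2$-equivariant homotopy, the composite
\[
\Psi_{\frD\to\frD'}\colon \CFI(\frD)\to\CFI(\frD')
\]
along a sequence of moves depends only on $\frD$ and $\frD'$. In particular, $\Psi_{\frD\to\frD}\simeq\id$ and $\Psi_{\frD'\to\frD''}\circ\Psi_{\frD\to\frD'}\simeq\Psi_{\frD\to\frD''}$.
\end{thm}

Consequently $\CFI$ is functorial for diffeomorphisms of 3-manifolds with framed basepoints, and isotopic diffeomorphisms induce the same map.

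\begin{rem}\label{rem:maps}
The map for (M3) is the tautological one. The map for (M1) is given by the hyperbox of \cite{HHSZ} wherever that hyperbox is defined; see Section~\ref{sec:compare}. For (M2) we construct a map directly, whereas \cite{HHSZ} composes two involutive cobordism maps. We do not compare the $Q$-components of these two maps. Instead, we prove Theorem~\ref{thm:main} for \emph{every} choice of stabilization maps which commutes with (M1) and with diffeomorphisms. The results of \cite{HHSZ} on cobordisms and on links are not treated here.
\end{rem}

\subsection{Comparison with the original proof}
The proof in \cite{HHSZ}, which is the only one we know of, takes up Sections 4--13 of that paper. Its connected sum formula \cite[Proposition 6.5]{HHSZ} requires one summand to have vanishing differential. General handleslide equivalences are therefore handled through a second model of $\iota$, with an extra basepoint. Stabilizations are handled by constructing involutive maps for 1-, 2- and 3-handles, and handleswaps by a computation in explicit doubled diagrams. We replace these steps with three observations.

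First, the hypothesis on the differential can be dropped if the summand is truncated (Proposition~\ref{prop:sum}). The doubling formula then makes sense for arbitrary curves, and even for twisted complexes of curves. Two choices can be compared by including both in a third.

Second, the same proposition gives a canonical equivalence for the connected sum with a standard splitting of $S^3$ of any genus (Theorem~\ref{thm:stab}).

Third, since this equivalence is canonical, a diffeomorphism supported in such a summand acts trivially. This proves both handleswap invariance and the commutation of disjoint stabilizations.

Several ingredients are borrowed. The doubling model is from \cite{Zem, Exact}. The index argument in Proposition~\ref{prop:sum} is that of \cite{Lip, OS08, Exact, HHSZ}, and the use of $S^1\times S^2$ to evaluate a constrained count goes back to \cite[Appendix A]{Lip}; see also \cite[Section 9.3]{JTZ}. Our truncation is an instance of Deligne's d\'ecalage \cite{Del}. Filling in chains above the top degree is the method of Manolescu and Ozsv\'ath \cite[Lemma 8.6]{MO}. Comparing choices inside a larger category is familiar from \cite[Section 10a]{Sei}. The auxiliary handlebody of Section~\ref{sec:stab} also appears in the 1-handle map of \cite{HHSZ}.

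We use no result of \cite{HHSZ}. Our inputs are the foundational facts about holomorphic polygons listed in Section~\ref{sec:facts}, and the topological theorem of \cite{JTZ} stated in Section~\ref{sec:final}. The original proof relies on both as well.

\subsection{The role of framings}
The criterion of \cite{JTZ} does not apply directly. Its continuity axiom would force a Dehn twist about the basepoint to act trivially, and on $\CFI$ it need not \cite[Theorem 1.7]{HHSZ}. In \cite{HHSZ} this is addressed by revisiting the proof of the criterion. We apply its statement instead, to a sutured manifold with three sutures. The two extra sutures record the framing.

\subsection{Organization}
Section~\ref{sec:algebra} contains the algebra, and Section~\ref{sec:polygons} the connected sum formula. In Section~\ref{sec:double} we extend the doubling model to families of diagrams. Sections~\ref{sec:slides} and~\ref{sec:stab} treat the moves (M1) and (M2). Section~\ref{sec:final} proves Theorem~\ref{thm:main}.

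If $Y=S^3$, every $\CFI(\frD)$ is equivalent to $\F[U,Q]/Q^2$, whose only graded automorphism is the identity, and there is nothing to prove. We therefore assume that all Heegaard surfaces have positive genus.

\section{Algebraic preliminaries}\label{sec:algebra}

Our complexes over $\F[U]$ are graded, free and finitely generated. A chain map between them is a homotopy equivalence as soon as it, or its reduction modulo $U$, is a quasi-isomorphism. We write $\partial h$ for $\partial\circ h+h\circ\partial$, and $\equiv$ for equality modulo boundaries.

\subsection{Presentations of involutive complexes}
The involution will arise as a fraction $e^{-1}\kappa$.

\begin{define}
A \emph{presentation} $Z=(C,E,e,\kappa)$ consists of chain maps $e,\kappa\colon C\to E$, where $e$ is a homotopy equivalence. A \emph{morphism} $Z\to Z'$ consists of chain maps $f\colon C\to C'$ and $g\colon E\to E'$, and homotopies with
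\[
\partial h_e=ge+e'f,\qquad \partial h_\kappa=g\kappa+\kappa'f.
\]
Homotopies compose by the rule $g'h+h'f$. A morphism is \emph{strict} if $h_e=h_\kappa=0$.
\end{define}

Choose a chain map $\iota\colon C\to C$ and a homotopy $k$ with $\partial k=e\iota+\kappa$, and set
\[
\cI(Z)=\big(C[Q]/Q^2,\ \partial+Q(1+\iota)\big).
\]
If $e$ is an isomorphism, we take $k=0$.

\begin{lem}\label{lem:functor}
The construction $\cI$ is a functor to the homotopy category of complexes over $\F[U,Q]/Q^2$. The map induced by a morphism reduces to $f$ modulo $Q$, depends on $h_\kappa$ only modulo boundaries, and is an equivalence if $f$ is.
\end{lem}

\begin{proof}
Put $j=gk+k'f+h_\kappa+h_e\iota$, so that $\partial j=e'(f\iota+\iota'f)$. Composition with $e'$ is a quasi-isomorphism $\Hom(C,C')\to\Hom(C,E')$. Hence there is an $H$, unique modulo boundaries, with
\[
\partial H=f\iota+\iota'f,\qquad e'H\equiv j.
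\]
The induced map is $f+QH$. For a composite,
\[
e''(f'H+H'f)\equiv g'j+h_e'(f\iota+\iota'f)+j'f,
\]
and the right side is the $j$ of the composite. This proves functoriality. If $f$ is an equivalence, a contraction of its cone is a null-homotopy of an automorphism $1+Qa$ of the cone of $f+QH$, which is therefore contractible.
\end{proof}

Applied to identity morphisms, the lemma shows that $\cI(Z)$ is independent of $(\iota,k)$ up to a canonical equivalence. A \emph{transitive system} is a family of objects in the homotopy category with isomorphisms between them that are closed under composition. We treat such a system as a single object.

\subsection{Truncation}
For a graded complex $G$ over $\F$, let $\tau_qG\subseteq G$ be spanned by the cycles of degree $q$ and all chains of higher degree. Let $\epsilon_q\colon\tau_qG\to H_q(G)$ be the natural chain map, which vanishes above degree $q$. We omit $q$ when it is zero. If $H_{>0}(G)=0$, then $\epsilon$ is a quasi-isomorphism.

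\section{Holomorphic polygons and connected sums}\label{sec:polygons}

\subsection{Background}\label{sec:facts}
A \emph{handlebody} on a pointed surface $(\Sigma,w)$ is a handleslide equivalence class of sets of attaching curves. It makes no difference whether the moves may cross $w$ \cite[Proposition 7.1]{OS04}. A \emph{tuple} is a weakly admissible sequence $(\gamma_0,\dots,\gamma_n)$ of sets of attaching curves in general position.

We write $\CF(\gamma,\gamma')$ for the sum of $\CF^-$ over the self-conjugate $\Spinc$ structures. All our maps on $\CFI$ will respect this splitting. If the pair represents $\#^kS^1\times S^2$ for some $k\ge0$, the homology has a unique nonzero \emph{top class} in its highest degree. We write
\[
\mu_n\colon\CF(\gamma_0,\gamma_1)\otimes\dots\otimes\CF(\gamma_{n-1},\gamma_n)\to\CF(\gamma_0,\gamma_n)
\]
for the count of polygons of Maslov index $2-n$.

\begin{rem}\label{rem:spinc}
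The restriction on $\Spinc$ structures is harmless for our tuples. Every subtriple will be a connected sum of triples which describe a product cobordism, a surgery on $S^1$-fibers of $S^1\times S^2$ summands, or a surgery on a $0$-framed unlink. The intersection forms vanish, so the $\mu_n$ are homogeneous and only finitely many classes are relevant. In the first two cases, self-conjugate inputs force a self-conjugate output. The third case occurs only for triples that begin in the first block of equivalent entries of the tuple and end in the last. The $\Spinc$ structure on their outgoing end is then that of the output of the whole polygon. So polygons with self-conjugate corners break only at self-conjugate generators.
\end{rem}

We work in the cylindrical setting of \cite{Lip}, allowing the perturbations used there for transversality in connected sums. \emph{Data} for a finite collection of tuples means families of almost complex structures for them and their subtuples, compatible in the usual way.

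We also allow a chain $\Sigma_1\vee\dots\vee\Sigma_r$ of surfaces, joined at nodes away from the curves. The basepoint may be a node. Each component then carries its own tuple and data, with the point nearest $w$ as its basepoint. A polygon on the chain is a \emph{matched} collection of polygons, one on each component. They have the same conformal domain, and the two at each node pass through it over the same divisor in that domain. The index is the sum of the indices, minus twice the multiplicities at the nodes. We regard a node as a connected sum neck of length $\infty$.

Call data \emph{regular} if, on every subchain, each compactified moduli space of expected dimension at most zero consists of finitely many unbroken, transversely cut out polygons that meet the nodes transversely. Constant strips are excepted. We use three standard facts.

\begin{enumerate}
\item[(F1)] \emph{Extension.} By winding, any handlebody has curves that can be inserted in each of finitely many given tuples. Regular data extend to regular data on any larger finite collection of tuples. Small perturbations extend as well.
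\item[(F2)] \emph{Stability.} Regularity and the maps $\mu_n$ are unchanged by small perturbations of the curves, of the almost complex structures, and of the neck lengths in $(0,\infty]$.
\item[(F3)] \emph{Invariance.} For regular data, the $\mu_n$ satisfy the $A_\infty$ relations. The homology groups and their products depend only on the handlebodies. The top class of a pair in a single handlebody acts as a unit.
\end{enumerate}
For smooth surfaces see \cite{OS04, Lip}, \cite[Section 9]{JTZ} and \cite[Section 3]{LOT}. At length $\infty$, (F2) is the compactness and gluing theorem for connected sums; see \cite[Appendix A]{Lip}, \cite[Section 5]{OS08}, \cite{MO} and \cite[Sections 7--8]{Exact}. Some of these accounts are written for polygons with few sides. The number of sides enters only through the space of conformal domains.

If a node is at the basepoint, then modulo $U$ the complex is the tensor product of the complexes of the two sides.

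\subsection{The connected sum formula}
A pair of handlebodies $(A,B)$ is a \emph{standard splitting of $S^3$} if it has a diagram which is a connected sum of genus one diagrams with one intersection point each.

\begin{define}
A tuple on $(\Sigma_0,p)$ is \emph{neutral} if it consists of three consecutive blocks, possibly empty, which lie in $A$, $B$ and $A$ for a standard splitting $(A,B)$. For $i<j$ we grade $G=\CFh(\gamma_i,\gamma_j)$ so that its top class has degree zero, with one exception. If $\gamma_i$ is in the first block and $\gamma_j$ is in the third, the bottom class has degree zero.
\end{define}

In all cases $H_0(G)=\F$. The product of two of these generators is the generator, as one checks in genus one. A class $\psi_0$ with inputs $\theta_1,\dots,\theta_n$ and output $\theta_0$ therefore satisfies
\begin{equation}\label{eq:grading}
\ind(\psi_0)-2n_p(\psi_0)=\gr\theta_1+\dots+\gr\theta_n-\gr\theta_0.
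\end{equation}

Consider a tuple with regular data on $\Sigma\vee\Sigma_0$, which is neutral on $\Sigma_0$. The node is $p$, and $w$ lies on $\Sigma$, perhaps at $p$. Either side may itself be a chain. For each pair in the tuple, $\CF(\Sigma\vee\Sigma_0)=\CF(\Sigma)\otimes G$ as a module. Define
\[
\cF^q=\CF(\Sigma)\otimes\tau_qG,\qquad \pi^q=1\otimes\epsilon_q\colon\cF^q\to\CF(\Sigma)\otimes H_q(G).
\]

\begin{prop}\label{prop:sum}
If $z_i\in\cF^{q_i}$ and $q=q_1+\dots+q_n$, then $\mu_n(z_1,\dots,z_n)\in\cF^q$ and
\[
\pi^q\mu_n(z_1,\dots,z_n)=(\mu_n\otimes\mathrm{product})(\pi^{q_1}z_1,\dots,\pi^{q_n}z_n).
\]
In particular, $\cF=\cF^0$ is closed under all $\mu_n$, and $\pi=\pi^0\colon\cF\to\CF(\Sigma)$ commutes with them.
\end{prop}

\begin{proof}
By (F2) we may smooth all other nodes and take the data generic. Let $(u,u_0)$ be a matched pair counted by $\mu_n$. The index formula and \eqref{eq:grading} give
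\[
\gr\theta_0-\sum_{i=1}^n\gr\theta_i=\ind(u)-(2-n).
\]
The right side is the expected dimension of the moduli space containing $u$. It is nonnegative unless $u$ is a constant strip, and constant strips contribute $1\otimes\partial_G$ to $\mu_1$.

The terms of $\mu_n$ which preserve the grading of $G$ thus come from rigid $u$. Such a $u$ determines a conformal polygon with a divisor of $k$ distinct interior points, which we denote by $\rho$. Its contribution is its term in $\mu_n$ on $\Sigma$, tensored with the map $\nu_\rho$ that counts index $2k$ polygons on $\Sigma_0$ matching $\rho$. All remaining terms raise the grading of $G$. It therefore suffices to show that $\nu_\rho$ is a chain map which induces the iterated product on homology. For $n=1$ this product is the identity.

The intersections of $u_0$ with $p$ are pinned at interior points. So in one-dimensional constrained moduli spaces, the only degeneration is the breaking of a strip with $n_p=0$; compare \cite[Section 9.3]{JTZ}. Hence $\nu_\rho$ is a chain map whose homotopy class depends only on $n$ and $k$. Sending the $k$ points into the outgoing end one at a time gives $\nu_\rho\simeq N^k\nu_{\rho_0}$. Here $\rho_0$ has empty divisor, and $N\colon G\to G$ is the map for $n=k=1$. Degenerating the domain into triangles shows that $\nu_{\rho_0}$ induces the iterated product.

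To compute $N$, apply the preceding description with $\Sigma$ the genus one diagram of $S^1\times S^2$ with two bigons. Put $p$ in one bigon and $w$ in neither. The bigons are the only nonconstant nonnegative domains missing $w$, so $\CFh(\Sigma\vee\Sigma_0)$ is the cone of $1+N$. By the K\"unneth formula its homology has dimension $2\dim H_*(G)$. Hence $N$ induces the identity.
\end{proof}

\begin{cor}\label{cor:sum}
The following hold for each pair in the tuple, and also modulo $U$.
\begin{enumerate}
\item If $H_{>0}(G)=0$, then $\pi\colon\cF\to\CF(\Sigma)$ is a surjective quasi-isomorphism. If moreover the pair on $\Sigma$ represents $\#^kS^1\times S^2$, a homogeneous cycle $z\in\cF$ represents the top class of $\CF(\Sigma\vee\Sigma_0)$ exactly when $\pi z$ represents the top class.
\item If $H_{<0}(G)=0$, then $\cF\subseteq\CF(\Sigma\vee\Sigma_0)$ is a quasi-isomorphism. If moreover the pair on $\Sigma$ represents $\#^kS^1\times S^2$, then modulo $U$ the map $\pi$ takes the bottom class to the bottom class.
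\end{enumerate}
\end{cor}

\begin{proof}
We first observe:
\begin{equation}\label{eq:acyclic}
\text{a subquotient complex $M\otimes K$ is acyclic if $K$ is an acyclic subquotient of $G$.}
\end{equation}
Indeed, the component of a cycle with lowest $G$-degree is killed by $1\otimes\partial_G$, so it equals $(1\otimes\partial_G)y$. Adding $\partial y$ raises the lowest degree, and the process terminates.

Applying this to $\ker\pi^q/\cF^{q+1}$ shows that $\pi^q\colon\cF^q/\cF^{q+1}\to\CF(\Sigma)\otimes H_q(G)$ is a quasi-isomorphism. This gives the first assertion of each part. In (1), the pieces with $q<0$ have homology only below the top degree of the piece with $q=0$. In (2), modulo $U$, the pieces with $q>0$ have homology only above its bottom degree. This gives the second assertions.
\end{proof}

\subsection{Telescopes of attaching curves}
We adjoin a formal strict unit $1$ to each set of curves, with $1\in\cF$ and $\pi(1)=1$.

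For $n\le2$, an \emph{$n$-simplex of curves} consists of curves $\gamma^0,\dots,\gamma^n$ in one handlebody and top cycles $\theta_{ij}\in\CF(\gamma^i,\gamma^j)$ for $i<j$. If $n=2$, it also includes a chain with
\[
\partial\theta_{012}=\mu_2(\theta_{01},\theta_{12})+\theta_{02}.
\]
Its \emph{telescope} $\bg$ is the following twisted complex. Each nonempty $I\subseteq\{0,\dots,n\}$ indexes a copy of $\gamma^{\min I}$, shifted by $|I|-1$. For each $i\in I$ other than $\min I$, there is an arrow $1$ from $I$ to $I\setminus\{i\}$, and an arrow $\theta_{I\cap[0,i]}$ from $I$ to $I\cap[i,n]$. For $n=1$ this is the mapping cylinder of $\theta_{01}$.

For the leftmost entry $\ba$ of a tuple of telescopes, we reverse the order of the curves and of all products. Polygon maps extend to telescopes in the usual way, by inserting arrows in all possible places \cite{Sei, MO}. The differential of $\CF(\ba,\bg)$ then takes the summand indexed by $(I,J)$ to summands indexed by subsets of $I$ and $J$.

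For two telescopes that are not leftmost, let $\hom(\bg,\bg')\subseteq\CF(\bg,\bg')$ be the sum of the summands with $I\supseteq J$. These subcomplexes are closed under the $\mu_n$, and restriction to a face of the simplex commutes with the $\mu_n$.

\begin{lem}\label{lem:faces}
For each face of the simplex, its inclusion into $\CF(\ba,\bg)$ and the restriction to it from $\hom(\bg,\bg')$ are quasi-isomorphisms.
\end{lem}

\begin{proof}
Filter by $|I|+|J|$ and by $|I|-|J|$, respectively. By (F3), the first page is the Floer homology of the two handlebodies tensored with a complex spanned by the pairs $(I,J)$. In the first case this is the cellular complex of a product of two simplices. In the second, the subsets $J$ of a fixed $I$ span the chains of a simplex, and taking their homology leaves the cochains of a simplex. In both cases the homology is $\F$, and is detected at any vertex.
\end{proof}

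\section{The doubling model of the involution}\label{sec:double}

\subsection{Doubled Heegaard diagrams}
A \emph{splitting} $S=(\Sigma,A,B)$ is a closed oriented surface with a coordinate disk $D_w$ about $w$ and two handlebodies. Diffeomorphisms of splittings preserve the handlebodies, and the coordinates near $D_w$. Let $Y$ be the resulting 3-manifold and $g$ the genus.

Form $\Sigma\#\bar\Sigma$ inside $D_w$, and put the basepoint on the neck in the direction of the first coordinate. This surface carries the handlebodies
\[
V_0=A\natural\bar B,\qquad V_1=B\natural\bar B,\qquad \Delta=(\Sigma\setminus\text{disk})\times[0,1],\qquad V_2=A\natural\bar A.
\]
The pair $(V_0,\Delta)$ represents $Y$, while $(V_1,\Delta)$ and $(\Delta,V_2)$ represent $\#^gS^1\times S^2$. The triple $(V_0,V_1,\Delta)$ describes surgery on $g$ fibers in $Y\#^gS^1\times S^2$, and $(V_0,\Delta,V_2)$ describes surgery on a $0$-framed unlink in $Y$ \cite[Section 7]{Zem}.

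A doubling enhancement $\frD$ of a diagram $(\Sigma,\alpha,\beta,w)$ consists of curves $\delta$ in $\Delta$, top cycles $\Theta\in\CF(\beta\bar\beta,\delta)$ and $\Theta'\in\CF(\delta,\alpha\bar\alpha)$, and regular data for the triples $(\alpha\bar\beta,\beta\bar\beta,\delta)$ and $(\alpha\bar\beta,\delta,\alpha\bar\alpha)$. Repeated curves are small translates. For the two pairs not involving $\delta$, the neck must be sufficiently stretched. We take this to mean that their data remain regular at all greater lengths, including $\infty$. The complex $\CFI(\frD)$ is defined using
\begin{equation}\label{eq:iota}
\iota(x)=\eta F_3\,\mu_2\big(\mu_2(F_1x,\Theta),\Theta'\big).
\end{equation}
Here $F_1$ tensors with the top generator of $(\bar\beta,\bar\beta)$, and $F_3$ takes the coefficient of the bottom generator of $(\alpha,\alpha)$. The map $\eta$ is the conjugation isomorphism from $\bar\Sigma$ to $\Sigma$, which reverses the order of a tuple.

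\subsection{Simplices of diagrams}

\begin{define}\label{def:simplex}
For $n\le2$, an \emph{$n$-simplex} $X$ for $S$ consists of the following.
\begin{enumerate}
\item Curves $\alpha^i,\alpha'^i$ in $A$ and $\beta^i,\beta'^i$ in $B$, for $0\le i\le n$. We set
\[
\gamma_0^i=\alpha^i\bar\beta^i,\qquad\gamma_1^i=\beta^i\bar\beta'^i,\qquad\gamma_2^i=\alpha'^i\bar\alpha^i.
\]
\item Regular data on $\Sigma\vee\bar\Sigma$ for the two tuples $(\gamma_0^n,\dots,\gamma_0^0,\gamma_j^0,\dots,\gamma_j^n)$, $j=1,2$. The data for the second on $\bar\Sigma$ must be conjugate to the data for the first on $\Sigma$.
\end{enumerate}
The first tuple is neutral on $\bar\Sigma$, with one block, and we write $(\cF,\pi)$ for the resulting structure. The second is neutral on $\Sigma$, with a first and a third block, and we write $(\cFb,\bar\pi)$. The last part of $X$ is:
\begin{enumerate}
\setcounter{enumi}{2}
\item Telescopes $\bV_j$ on the curves $\gamma_j^i$, whose chains lie in $\cF\cap\cFb$, $\cF$ and $\cFb$ for $j=0,1,2$ respectively, such that
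\[
\ba:=\pi\bV_0=\eta\bar\pi\bV_2,\qquad \bb:=\pi\bV_1=\eta\bar\pi\bV_0.
\]
\end{enumerate}
We call simplices \emph{vertices}, \emph{edges} and \emph{triangles}.
\end{define}

The conjugation condition does not interfere with (F1), because the two sides of any one tuple carry independent data.

Let $C=\cF(\bV_0,\bV_1)$ and $E=\CF(\bV_0,\bV_2)/\ker\bar\pi$, and define
\begin{equation}\label{eq:e}
e\colon C\xrightarrow{\ \pi\ }\CF(\ba,\bb)\xrightarrow{\ \eta^{-1}\ }\CF(\bar\bb,\bar\ba)\cong\cFb(\bV_0,\bV_2)/\ker\bar\pi\subseteq E.
\end{equation}
The first and last maps are quasi-isomorphisms on each summand, by Corollary~\ref{cor:sum}. So $e$ is a homotopy equivalence.

\subsection{Bridges}
By (F2), there is an $L$ such that the data of $X$ are regular, with constant counts, for all neck lengths in $[L,\infty]$. Let $P=[L,\infty)$.

\begin{define}
A \emph{bridge} $m$ for $X$ at $\ell\in P$ consists of a telescope $\bD$ in $\Delta$, regular data for $(\bV_0,\bV_1,\bD)$ and $(\bV_0,\bD,\bV_2)$ extending those of $X$ at neck length $\ell$, and top cycles $\Theta\in\hom(\bV_1,\bD)$ and $\Theta'\in\hom(\bD,\bV_2)$. It defines
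\[
\kappa_m\colon C\to E,\qquad\kappa_m(x)=\mu_2\big(\mu_2(x,\Theta),\Theta'\big),
\]
and a presentation $Z_m=(C,E,e,\kappa_m)$.
\end{define}

Bridges exist by (F1), (F3) and Lemma~\ref{lem:faces}. Both $e$ and $\kappa_m$ lower the absolute grading by $g$, and we shift $E$ accordingly.

A doubling enhanced diagram $\frD$ is a vertex with a bridge, in which $\alpha'$ and $\beta'$ are small translates of $\alpha$ and $\beta$. In that case $\pi^{-1}=F_1$ and $\bar\pi=F_3$. The map $e$ is an isomorphism, and $e^{-1}\kappa_m$ is \eqref{eq:iota}. Thus $\cI(Z_m)=\CFI(\frD)$.

We now compare bridges. A \emph{string} is a sequence of bridges $m_0,\dots,m_r$ at the same $\ell$, with regular data extending theirs for
\[
(\bV_0,\bV_1,\bD_0,\dots,\bD_r)\quad\text{and}\quad(\bV_0,\bD_0,\dots,\bD_r,\bV_2).
\]
Grade the $\hom$ complexes so that top classes have degree zero. Set
\[
W=\bigoplus_{s\ge1}\ \bigoplus_{i_1<\dots<i_s}\tau\hom(\bV_1,\bD_{i_1})\otimes\tau\hom(\bD_{i_1},\bD_{i_2})\otimes\dots\otimes\tau\hom(\bD_{i_s},\bV_2),
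\]
with tensor products over $\F$, and with the degree of each summand raised by $s-1$. The differential applies the $\mu_k$ to proper consecutive subwords. Define $\kappa\colon W\to\Hom(C,E)$ by
\[
\kappa(a_0\otimes\dots\otimes a_s)(x)=\sum_{j=0}^{s-1}\mu\big(\mu(x,a_0,\dots,a_j),a_{j+1},\dots,a_s\big).
\]
This is a chain map by the $A_\infty$ relations, since each term which cuts the word into three pieces occurs twice.

Products of top classes are top classes, so applying $\epsilon$ to every factor gives a chain map from $W$ to the simplicial chains of the $r$-simplex. Filtering by $s$ shows that it is a quasi-isomorphism. Hence
\begin{equation}\label{eq:W}
H_0(W)=\F,\qquad H_1(W)=0.
\end{equation}

For a string $(m_0,m_1)$, choose $\omega\in W_1$ with $\partial\omega=\Theta_0\otimes\Theta_0'+\Theta_1\otimes\Theta_1'$. Then $h=\kappa(\omega)$ is a homotopy from $\kappa_{m_0}$ to $\kappa_{m_1}$, well defined modulo boundaries.

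A \emph{deformation} of a bridge is a path of regular data, along which $\ell$ may vary while $X$, the curves and the chains stay fixed. It does not change $\kappa_m$, and we assign it the homotopy $h=0$. A \emph{step} is a deformation or a string of two bridges, traversed in either direction.

\begin{prop}\label{prop:bridges}
Any two bridges for $X$ are joined by a sequence of steps. Modulo boundaries, the sum of the homotopies $h$ does not depend on the sequence.
\end{prop}

\begin{proof}
First fix $\ell$ and use only strings. Given finitely many bridges and strings $(m,m')$, use (F1) to append one new bridge $m_*$ to all of them. This connects the bridges. By \eqref{eq:W} for $(m,m',m_*)$,
\[
h(m,m')\equiv h(m,m_*)+h(m',m_*),
\]
so the sum around any loop is a boundary.

Let $R$ be the group of degree one maps $C\to E$ modulo boundaries. Consider the $R$-valued functions $t$ on the bridges at $\ell$ such that $t(m)+t(m')=h(m,m')$ for every string. By the previous paragraph they form an $R$-torsor $\mathcal T_\ell$.

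By (F1) and (F2), any bridge or string at $\ell$ can be deformed over a neighborhood of $\ell$ without changing any count. Evaluation on a deformed bridge therefore trivializes the family $\mathcal T$ locally. Two such trivializations differ by a locally constant function, as one sees by appending a third bridge to both. So $\mathcal T$ is a covering space of $P$, and for the same reason its continuous sections are constant along deformations. Since $P$ is simply connected, there is a global section $t$. The sum of the homotopies along any sequence from $m$ to $m'$ is then $t(m)+t(m')$. Sequences exist because $P$ is connected.
\end{proof}

By Lemma~\ref{lem:functor}, the morphisms with $f=g=\id$, $h_e=0$ and $h_\kappa=h$ make the complexes $\cI(Z_m)$ into a transitive system. We denote it by $\CFI(X)$. Increasing $L$ only passes to a subsystem.

Let $X'$ be a face of $X$. Bridges, steps and the chains $\omega$ all restrict to $X'$, and inclusion is a strict morphism of presentations which commutes with each $\kappa(\omega)$. We obtain maps
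\begin{equation}\label{eq:face}
\CFI(X')\to\CFI(X),
\end{equation}
compatible with composition of faces. They are isomorphisms by Lemmas~\ref{lem:functor} and~\ref{lem:faces}, since $\pi\colon C\to\CF(\ba,\bb)$ is an equivalence.

\section{Maps for handleslide equivalences}\label{sec:slides}

\subsection{The transitive system of a splitting}
An edge $X$ with vertices $X_0$ and $X_1$ has face maps $i_0$ and $i_1$ as in \eqref{eq:face}. Define
\[
\Psi_X=i_1^{-1}\circ i_0\colon\CFI(X_0)\to\CFI(X_1).
\]

\begin{thm}\label{thm:slides}
Any two vertices for $S$ are joined by a path of edges. The composite of the maps $\Psi_X^{\pm1}$ along the path depends only on its endpoints.
\end{thm}

\begin{proof}
For a triangle we have $\Psi_{12}\Psi_{01}=\Psi_{02}$, because all three maps can be computed in the $\CFI$ of the triangle. It therefore suffices to cone off any finite collection of vertices and edges. That is, we need a new vertex $*$, an edge from each given vertex $i$ to $*$, and a triangle on each given edge $ij$.

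The curves and data are supplied by (F1). We choose the chains of $\bV_0$ first. For a pair in $V_0$, the complex $\cF\cap\cFb$ reduces modulo $U$ to $\tau\CFh(\Sigma)\otimes\tau\CFh(\bar\Sigma)$, whose homology is $\F$. Its homology is therefore $\F[U]$, generated by the top class. So it contains top cycles $\theta_{i*}$, and then chains $\theta_{ij*}$ with the required boundaries.

Projecting these chains determines $\ba$ and $\bb$. For a pair in $V_1$, the map $\pi$ is surjective with acyclic kernel. Thus cycles lift to cycles, and a primitive of $\pi z$ lifts to a primitive of the cycle $z$. Top cycles lift to top cycles by Corollary~\ref{cor:sum}. So we can lift the new chains of $\bb$ to complete $\bV_1$. In the same way we lift the conjugates of the new chains of $\ba$ through $\bar\pi$ to complete $\bV_2$.
\end{proof}

We write $\CFI(S)$ for the resulting transitive system. It contains $\CFI(\frD)$ for every $\frD$ with underlying splitting $S$, and its isomorphisms are our maps for the move (M1). Diffeomorphisms carry simplices and bridges along, so $S\mapsto\CFI(S)$ is a functor.

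\subsection{Continuity}

\begin{lem}\label{lem:deform}
Let $(X_t,m_t)$ be a path of vertices with bridges at a fixed neck length, in which the curves and regular data vary continuously. Then the isomorphism $\cI(Z_{m_0})\to\cI(Z_{m_1})$ in $\CFI(S)$ is the identification obtained by following generators along the path.
\end{lem}

\begin{proof}
The statement is local in $t$, so we work near $t=0$. Choose an edge from $X_0$ to a vertex $X_*$, a bridge for this edge, and a sequence of steps from $m_0$ to its restriction. These involve only compact families of regular data. By (F1) and (F2), they can be perturbed to follow $(X_t,m_t)$ for small $t$, keeping everything at $X_*$ fixed and changing no count. So the isomorphism from $\cI(Z_{m_t})$ to $\CFI(X_*)$ is independent of $t$.
\end{proof}

Applying the lemma to $(\phi_tX,\phi_tm)$ for an isotopy $\phi_t$ gives the following.

\begin{cor}\label{cor:continuity}
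A diffeomorphism of $S$ which is isotopic to the identity relative to a neighborhood of $D_w$ acts trivially on $\CFI(S)$. \qed
\end{cor}

\subsection{An explicit formula}\label{sec:compare}
We now identify $\Psi_X$ for an edge $X$. Choose a bridge $m$, restricting to $m_0$ and $m_1$ at the vertices. We may take $\Theta$ to have components $\Theta^0$ on $\{0\}$ and $\{0,1\}$, $\Theta^1$ on $\{1\}$, and $\lambda$ from $\{0,1\}$ to $\{1\}$, where
\[
\partial\lambda=\mu_2(\Theta^0,\theta_{01})+\mu_2(\theta_{01},\Theta^1).
\]
Choose $\Theta'$ and $\lambda'$ similarly.

Each of the mapping cylinders $\bV_0,\bV_1,\bD,\bV_2$ retracts to its vertex $1$, by the cycle with components $\theta_{01}$ on $\{0\}$ and $1$ on $\{1\}$. Call these cycles $r_0,r_1,r_\Delta,r_2$. If we place $\lambda$ on the summand $\{0\}$ of $\bV_1$, then $\partial\lambda=\mu_2(\Theta,r_\Delta)+\mu_2(r_1,\Theta^1)$. Write $x'=\mu_2(r_0,x)$, and set
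\[
h(x)=\mu_2\big(\mu_3(r_0,x,\Theta),r_\Delta\big)+\mu_3(x',\Theta,r_\Delta)+\mu_3(x',r_1,\Theta^1)+\mu_2(x',\lambda).
\]
Define $h'$ in the same way, with $(r_\Delta,\Theta',r_2,\lambda')$ in place of $(r_1,\Theta,r_\Delta,\lambda)$. By the $A_\infty$ relations and Proposition~\ref{prop:sum}, the formulas
\begin{align*}
f(x)&=\mu_2(x',r_1),& h_e(x)&=\mu_3(\pi r_0,\pi x,\pi r_1),\\
g(x)&=\mu_2(x',r_2),& h_\kappa(x)&=\mu_2\big(h(x),\Theta'^1\big)+h'\big(\mu_2(x,\Theta)\big)
\end{align*}
define a morphism $r\colon Z_m\to Z_{m_1}$. Here $h_e(x)$ is included in the target as in \eqref{eq:e}.

Strict unitality gives $r\circ i_1=\id$. Hence $\Psi_X$ is induced by $r\circ i_0$, which is given by the same formulas with each retraction replaced by $\theta_{01}$. Modulo $Q$, it is the composite of the triangle maps for the alpha and beta equivalences, which is the usual map on $\CF^-$. For an elementary equivalence of doubling enhanced diagrams, its $Q$-component is $e^{-1}(h_\kappa+h_e\iota)$. This is the compression of the hyperbox in \cite[Figure 5.1]{HHSZ}: its three rows with diagonal arrows contribute $h$, $h'$ and $h_e$.

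\section{Naturality maps for stabilizations}\label{sec:stab}

Let $S_0=(\Sigma_0,A_0,B_0)$ be a standard splitting of $S^3$ of any positive genus. Form $S'=S\#S_0$ using a coordinate disk in $\Sigma_0$ and one about an arbitrary point $p\in\Sigma\setminus D_w$.

\begin{thm}\label{thm:stab}
There is an isomorphism $\sigma\colon\CFI(S)\to\CFI(S\#S_0)$ which commutes with the diffeomorphisms of $S$ and of $S_0$ that respect the coordinate disks. For a diagram of $S_0$ with a single generator $c$ and a long neck, $\sigma$ reduces modulo $Q$ to $x\mapsto x\times c$.
\end{thm}

\subsection{An auxiliary handlebody}
The double of $S'$ is $\Sigma_0\#\Sigma\#\bar\Sigma\#\bar\Sigma_0$. Besides $V_0',V_1',\Delta',V_2'$, it carries the handlebody
\[
\Gamma=B_0\natural\Delta\natural\bar B_0.
\]

\begin{lem}\label{lem:gamma}
Any two of $V_1',\Gamma,\Delta',V_2'$, other than the first and the last, represent a connected sum of copies of $S^1\times S^2$. In the triples $(V_1',\Gamma,\Delta')$ and $(\Gamma,\Delta',V_2')$, the product of the top classes is the top class.
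\end{lem}

\begin{proof}
Choose an arc in $\Sigma\#\Sigma_0$ which has both ends on the neck near the basepoint and cuts off $\Sigma_0$. Its double exhibits the double of $S'$ as the connected sum, at the basepoint, of the doubles of $S$ and $S_0$. Marking the handlebodies for $S_0$ with a superscript $0$, we have
\[
V_j'=V_j\natural V_j^0,\qquad\Gamma=\Delta\natural V_1^0,\qquad\Delta'=\Delta\natural\Delta^0.
\]
This proves the first claim. The two triples are
\[
(V_1,\Delta,\Delta)\#(V_1^0,V_1^0,\Delta^0)\quad\text{and}\quad(\Delta,\Delta,V_2)\#(V_1^0,\Delta^0,V_2^0).
\]
The second claim can be checked modulo $U$, and hence on each summand. By (F3) it holds when two adjacent handlebodies agree.

Only $(V_1^0,\Delta^0,V_2^0)$ remains, and by splitting further we may assume that $S_0$ has genus one, with curves $a$ and $b$. Let $d_a$ and $d_b$ be the doubles of disjoint arcs parallel to $a$ and $b$. Then $d_b$ is a band sum of $b$ and $\bar b$, and similarly for $d_a$. So the triple has the diagram $(\{d_b,b\},\{d_b,d_a\},\{\bar a,d_a\})$. The only intersections among these four curves are one point of $d_b\cap\bar a$ and one of $b\cap d_a$. The triple is therefore $(d_b,d_b,\bar a)\#(b,d_a,d_a)$, and (F3) applies again.
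\end{proof}

The same decomposition shows that Remark~\ref{rem:spinc} covers the tuples containing $\Gamma$. The arc is used only to verify the lemma. It plays no part in the construction of $\sigma$.

\subsection{Split simplices}
We work on the chain $\Sigma_0\vee\Sigma\vee\bar\Sigma\vee\bar\Sigma_0$, smoothing the middle node when $\Gamma$ is present. Tuples in the order $V_0',V_1',\Gamma,V_2'$ are neutral on both outer components. On $\Sigma_0$ their blocks are $A_0,B_0,A_0$, and on $\bar\Sigma_0$ they are $\bar B_0,\bar A_0$.

Let $\CF^\circ$ be the intersection of the subcomplexes of Proposition~\ref{prop:sum} at the outer nodes, and let $\Pi$ be the composite of the projections. We use the same notation on a subchain with one outer node. The $\mu_n$ preserve $\CF^\circ$ and commute with $\Pi$. For every pair other than $(V_0',V_2')$, the map $\Pi$ is a surjective quasi-isomorphism, by \eqref{eq:acyclic} applied at each outer node in turn. It matches top cycles by Corollary~\ref{cor:sum}.

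We reserve $\cF,\pi,\cFb,\bar\pi$ for the middle node, and put $\cF^\circ=\cF\cap\CF^\circ$ and $\cFb{}^\circ=\cFb\cap\CF^\circ$.

\begin{lem}\label{lem:nested}
\leavevmode
\begin{enumerate}
\item The map $\pi$ takes $\cF^\circ$ onto $\CF^\circ(\Sigma_0\vee\Sigma)$. The map $\Pi$ takes $\cF^\circ$ into $\cF$, and $\pi\Pi=\Pi\pi$. The same holds for $\cFb{}^\circ$ and $\bar\pi$.
\item For a pair in $(V_0',V_2')$, the inclusion $\cFb{}^\circ\subseteq\CF^\circ$ is a quasi-isomorphism. For all other pairs, the surjections in \emph{(1)} are quasi-isomorphisms.
\item For a pair in $V_0'$, the homology of $\cF^\circ\cap\cFb{}^\circ$ is $\F[U]$, generated by the top class.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the side of the middle node that is being truncated. Let $G'$ be its hat complex, $G^\circ\subseteq G'$ the subcomplex defined by its outer node, and $G$ the hat complex without the outer component. By Corollary~\ref{cor:sum}, the maps $G\leftarrow G^\circ\to G'$ preserve our gradings and are isomorphisms on $H_0=\F$. By the same corollary, $G^\circ$ has homology only in degrees $\ge0$ for a pair in $(V_0',V_2')$, and only in degrees $\le0$ otherwise.

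Now $\cF^\circ=\CF^\circ(\Sigma_0\vee\Sigma)\otimes\tau G^\circ$, with $\pi=1\otimes\epsilon$, and similarly for $\cFb{}^\circ$. This gives (1). Parts (2) and (3) follow by reducing modulo $U$, where the middle node gives a tensor product of complexes.
\end{proof}

A \emph{split} vertex or edge $\tilde X$ is defined as in Definition~\ref{def:simplex} for $S'$, but with regular data on the four-component chain and with all chains in $\CF^\circ$. By part (1) of the lemma, $X=\Pi\tilde X$ is a simplex for $S$. Replacing both outer nodes by necks of large length $\ell'$ gives a simplex $X'_{\ell'}$ for $S'$. By parts (2) and (3), the construction in Theorem~\ref{thm:slides} joins any two split vertices to a third by split edges.

\subsection{Proof of Theorem~\ref{thm:stab}}
Fix a split vertex or edge $\tilde X$. By (F2) there is an $L$ such that its data are regular, with constant counts, when the middle and outer neck lengths $(\ell,\ell')$ lie in $[L,\infty]^2$. We consider bridges over the larger parameter space
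\[
P=[L,\infty)\times[L,\infty].
\]
For $\ell'<\infty$, the telescope of a bridge may lie in either $\Gamma$ or $\Delta'$. For $\ell'=\infty$, it must lie in $\Gamma$, with its chains and $\Theta,\Theta'$ in $\CF^\circ$. Such bridges exist, by lifting chains through $\Pi$. In a string, the bridges in $\Gamma$ must come before those in $\Delta'$.

By Lemma~\ref{lem:gamma}, products of top classes in a string are still top classes, so \eqref{eq:W} holds. The proof of Proposition~\ref{prop:bridges} now applies, with the appended bridge taken in $\Delta'$ when $\ell'<\infty$ and in $\Gamma$ when $\ell'=\infty$. We obtain one transitive system $\CFI(\tilde X)$. We compare it with $\CFI(S')$ and with $\CFI(S)$.

For each finite $\ell'$, the bridges in $\Delta'$ form the subsystem $\CFI(X'_{\ell'})$. This gives an isomorphism
\begin{equation}\label{eq:up}
\CFI(\tilde X)\cong\CFI(X'_{\ell'})\cong\CFI(S').
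\end{equation}
A deformation of such a bridge in $\ell'$ induces the obvious identification in $\CFI(\tilde X)$ by definition, and in $\CFI(S')$ by Lemma~\ref{lem:deform}. So \eqref{eq:up} does not depend on $\ell'$.

Now let $m$ be a bridge with $\ell'=\infty$. Then $\Pi m$ is a bridge for $X$. Put
\[
C^\circ=\cF^\circ(\bV_0',\bV_1'),\qquad E^\circ=\CF^\circ(\bV_0',\bV_2')/\ker\big(\bar\pi|_{\cFb{}^\circ}\big).
\]
The formulas for $e$ and $\kappa_m$ restrict to maps $C^\circ\to E^\circ$, and the first is an equivalence by Lemma~\ref{lem:nested}. Call this presentation $Z_m^\circ$. By Proposition~\ref{prop:sum} and Lemma~\ref{lem:nested}(1), we have strict morphisms
\begin{equation}\label{eq:span}
Z_{\Pi m}\xleftarrow{\ \Pi\ }Z_m^\circ\xrightarrow{\ \mathrm{inclusion}\ }Z_m.
\end{equation}
Up to the equivalences $\pi$, their components $f$ are the maps
\[
\CF(\Sigma)\leftarrow\CF^\circ(\Sigma_0\vee\Sigma)\to\CF(\Sigma_0\vee\Sigma)
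\]
for the alpha and beta telescopes. The pair $(A_0,B_0)$ satisfies both hypotheses of Corollary~\ref{cor:sum}, so both maps are equivalences.

Any two bridges with $\ell'=\infty$ are joined by steps with $\ell'=\infty$. For a string of such bridges, the words with letters in $\CF^\circ$ span a subcomplex of $W$ which also satisfies \eqref{eq:W}. Choose $\omega$ in it. Then \eqref{eq:span} commutes with the homotopies $\kappa(\Pi\omega)$ and $\kappa(\omega)$. Hence \eqref{eq:span} induces an isomorphism
\begin{equation}\label{eq:down}
\CFI(S)\cong\CFI(X)\cong\CFI(\tilde X)
\end{equation}
which does not depend on $m$.

Let $\sigma$ be the composite of \eqref{eq:down} and \eqref{eq:up}. Both commute with the inclusions of the vertices of a split edge. Since split vertices are connected by split edges, $\sigma$ does not depend on $\tilde X$. It thus involves no choices, and so commutes with diffeomorphisms. If the diagram of $S_0$ has the single generator $c$, then $\CF^\circ(\Sigma_0\vee\Sigma)$ is the whole complex and $\Pi(x\times c)=x$. \qed

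\subsection{Consequences}

\begin{cor}\label{cor:local}
Let $\phi$ be a diffeomorphism of $S_0$ which is the identity near its coordinate disk. Then $\id\#\phi$ acts trivially on $\CFI(S\#S_0)$.
\end{cor}

\begin{proof}
We have $(\id\#\phi)_*\circ\sigma=\sigma$, and $\sigma$ is invertible.
\end{proof}

A \emph{stabilization} $S\to S'$ replaces a specified disk $D\subseteq\Sigma\setminus D_w$ by a punctured torus $T$ carrying a standard splitting. Identify $S'$ with $S\#S_0$ by a diffeomorphism which is the identity outside $T$, and let $\sigma_{S\to S'}$ be the resulting map. Two such identifications differ by diffeomorphisms supported in $D$ and in $T$. These act trivially by Corollaries~\ref{cor:continuity} and~\ref{cor:local}, so $\sigma_{S\to S'}$ is well defined. This map and its inverse are our maps for the move (M2).

From now on we use only one property of the isomorphisms $\sigma_{S\to S'}\colon\CFI(S)\to\CFI(S')$: they commute with diffeomorphisms of stabilizations. This justifies the claim in Remark~\ref{rem:maps}.

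\begin{cor}\label{cor:commute}
Stabilizations in disjoint disks commute.
\end{cor}

\begin{proof}
Let $S_1$, $S_2$ and $S_{12}$ be obtained from $S$ by stabilizing in $D_1$, in $D_2$, and in both. Choose a disk containing $D_1\cup D_2$, and an isotopy supported in it whose end $\phi$ exchanges $D_1$ and $D_2$. Extend $\phi$ over the tori, matching their curves. This gives a diffeomorphism $S_1\to S_2$ and a diffeomorphism $\phi'$ of $S_{12}$, and
\[
\phi'_*\circ\sigma_{S_1\to S_{12}}\circ\sigma_{S\to S_1}=\sigma_{S_2\to S_{12}}\circ\sigma_{S\to S_2}\circ\phi_*.
\]
We have $\phi_*=\id$ by Corollary~\ref{cor:continuity}. Since $\phi'$ is supported in a standard summand of genus two, $\phi'_*=\id$ by Corollary~\ref{cor:local}.
\end{proof}

\section{Completing the proof of naturality}\label{sec:final}

\subsection{Strong Heegaard invariants}
We recall the criterion of \cite[Section 2]{JTZ}. Fix a balanced sutured manifold $M$. Consider the abstract diagrams of sutured manifolds diffeomorphic to $M$, with curves taken up to isotopy. They are related by alpha equivalences, beta equivalences, stabilizations, destabilizations and diffeomorphisms. As above, a stabilization comes with its disk and torus.

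A \emph{strong Heegaard invariant} assigns an object of a category to each diagram and an isomorphism to each move, subject to four axioms.
\begin{enumerate}
\item \emph{Functoriality.} It is a functor on alpha equivalences, on beta equivalences and on diffeomorphisms. Destabilization is inverse to stabilization.
\item \emph{Commutativity.} Alpha equivalences commute with beta equivalences. Both commute with stabilizations and with diffeomorphisms. Stabilizations commute with diffeomorphisms and with disjoint stabilizations.
\item \emph{Continuity.} A self-diffeomorphism of a diagram which is isotopic to the identity acts trivially. The isotopy may move the boundary.
\item \emph{Handleswap invariance.} The simple handleswap loop acts trivially.
\end{enumerate}
A simple handleswap consists of an alpha equivalence, a beta equivalence and a diffeomorphism. All three are supported in a summand which is a standard genus two splitting of $S^3$. We need to know nothing else about it.

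\begin{thm}[{\cite[Theorem 2.38]{JTZ}}]\label{thm:JTZ}
Consider sequences of moves between diagrams embedded in $M$, in which every diffeomorphism is isotopic to the identity in $M$. A strong Heegaard invariant assigns the same isomorphism to any two such sequences with the same endpoints.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:main}}
Inside the coordinate ball, take an unknotted theta graph whose three edges each cross the equatorial disk once, the first at $w$. Let $M$ be the complement of a neighborhood of this graph in $Y$, with a meridional suture on each edge. Every diagram of $(Y,w,\xi)$ gives a diagram embedded in $M$, by removing three disks. We take $D_w$ to be the first of them. The moves (M1)--(M3) give sequences of moves allowed in Theorem~\ref{thm:JTZ}.

Let $H=(\Sigma^+,\alpha,\beta)$ be any abstract diagram of $M$. Compressing $\Sigma^+$ along $\alpha$ gives a pair of pants. A \emph{marking} of $H$ consists of the following:
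\begin{itemize}
\item an ordering $s_0,s_1,s_2$ of the boundary circles, and a parametrized collar of each;
\item a class $c\in H_1(\Sigma^+,\{x\}\cup s_1)/\langle\alpha\rangle$, where $x$ is the initial point of $s_0$, such that $\partial c=[s_1]-[x]$ in $H_0$ and $c\cdot\alpha_i=0$ for all $i$.
\end{itemize}
The possible classes $c$ form a torsor over $\Z[s_0]\cong\Z$. Each is represented by an arc from $x$ to $s_1$ which misses $\alpha$. A full rotation of the collar of $s_0$ changes $c$ by a generator. So the space of markings has six components, one for each ordering. The fundamental group of each is generated by the rotations of the collars of $s_1$ and $s_2$.

A marking lets us cap the three boundary circles and obtain a splitting, with $D_w$ the cap on $s_0$. A path of markings extends to an isotopy of $\Sigma^+$, and so gives a diffeomorphism between the splittings at its ends. For a loop, this diffeomorphism is isotopic relative to the collars to a product of Dehn twists about $s_1$ and $s_2$. After capping it is isotopic to the identity relative to $D_w$, so it acts trivially by Corollary~\ref{cor:continuity}. Each component of the space of markings thus carries a transitive system of complexes $\CFI$. Let $F(H)$ be the direct sum of these six systems.

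Markings depend on the curves only through the span of $\alpha$ in homology. So alpha and beta equivalences change neither the markings nor the splittings, and we let them act by the identity. A stabilization identifies the markings of the two diagrams, since $c$ can be represented away from its disk. We let it act by the maps $\sigma$, which are compatible with changes of marking because they commute with diffeomorphisms. A diffeomorphism carries markings along and acts by the functoriality of $\CFI(S)$.

We check that $F$ is a strong Heegaard invariant. Functoriality holds by construction. So does commutativity, except for disjoint stabilizations, where it is Corollary~\ref{cor:commute}.

For continuity, let $\phi_t$ be an isotopy from the identity to $\phi$. It carries a marking along a path of markings, and the isomorphism of the transitive system along this path is $\phi_*$ itself. So $\phi$ acts trivially on $F(H)$.

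In a handleswap, the two equivalences act by the identity. The diffeomorphism fixes each marking, since $c$ can be represented outside the genus two summand. It acts trivially by Corollary~\ref{cor:local}.

Finally, choose one marking inside the equatorial disk, with $s_0$ the boundary of $D_w$. It is shared by all diagrams of $(Y,w,\xi)$ and preserved by all the moves (M1)--(M3). On the corresponding summand, $F$ is $\CFI(\frD)$ with the maps we have assigned to these moves. By Theorem~\ref{thm:JTZ}, their composite depends only on the endpoints of the sequence. The last two assertions of Theorem~\ref{thm:main} follow by taking the empty sequence and by concatenating sequences. \qed

\end{document}
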